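\documentclass[oneside,11pt]{amsart}
\usepackage[margin=2.99cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}\setlist{nosep}
\usepackage[breaklinks,unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}

\title[Recognizing boundary actions]{Recognizing boundary actions without discreteness or compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, by two dynamical conditions, the actions of a group $G$ on a bounded complete metric space $M$ that come from isometric actions on hyperbolic spaces with boundary $M$. For compact $M$, they are exactly the convergence groups of Gehring and Martin, discrete or not, and the hyperbolic space can be chosen proper and injective. This removes discreteness, compactness and perfectness from a theorem of Ding and Zalloum.
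\end{abstract}

\maketitle

\section{Introduction}

Let a group $G$ act by homeomorphisms on a compact metrizable space $M$. Following Gehring and Martin \cite{GM87}, the action has the \emph{convergence property} if each sequence in $G$ has a subsequence that either converges uniformly to a homeomorphism, or converges to a constant locally uniformly off one point. Actions that are properly discontinuous on the space $\theta_3(M)$ of distinct triples have this property. For such actions on a perfect $M$, Ding and Zalloum \cite[Thm.~1.2]{DZ26} recently built a geodesic hyperbolic space $X$ with a metrically proper isometric $G$-action and $\partial X\cong M$ equivariantly. This settled a question of Kapovich. The uniform and geometrically finite cases go back to Bowditch \cite{Bow98} and Yaman \cite{Yam04}. We study the unrestricted problem.

\begin{question}\label{q:main}
Which group actions are boundary actions of isometric actions on geodesic hyperbolic spaces?
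\end{question}

Many familiar boundary actions lie outside the setting of \cite{DZ26}. The action of $\mathrm{PSL}_2(\mathbb Q)$ on the circle is not properly discontinuous on triples, and the boundaries of curve graphs and of infinite-dimensional hyperbolic space are not compact. We begin with the answer in the compact case. Throughout, $M$ has at least three points. Recall that a metric space is \emph{proper} if closed balls are compact, and that \emph{injective} metric spaces are complete, geodesic and contractible \cite{Lan13}.

\begin{theorem}\label{thm:compact}
An action of a group $G$ on a compact metrizable space $M$ has the convergence property if and only if $G$ acts by isometries on a proper injective hyperbolic space $X$ with $\partial X\cong M$ equivariantly.

In particular, such an $X$ exists whenever $G$ is locally compact, acts continuously on $M$, and acts properly on $\theta_3(M)$. In that case the action on $X$ can be chosen continuous and proper.
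\end{theorem}

For discrete $G$ and perfect $M$, this gives \cite[Thm.~1.2]{DZ26} with $X$ proper in addition.

In general, a Gromov boundary with a visual metric is a bounded complete metric space \cite{BS00}. So let $G$ act by homeomorphisms on such a space $(M,d)$. A \emph{realization} is an isometric action of $G$ on a geodesic hyperbolic space $X$, together with an equivariant bijection $M\to\partial X$ that is uniformly continuous in both directions. A triple is \emph{$\eps$-separated} if its points are pairwise at least $\eps$ apart. Put
\[
G_\eps=\{g\in G: g\text{ maps some $\eps$-separated triple to an $\eps$-separated triple}\}.
\]
Call $g$ a \emph{$\delta$-collapse from $q$ to $p$} if $g(M\setminus B(q,\delta))\subset B(p,\delta)$, where balls are open. An \emph{$(\eps,\delta)$-ping-pong sequence} is a sequence $g_1,\dots,g_n$ in $G$ such that $g_i$ is a $\delta$-collapse from $q_i$ to $p_i$, and $d(p_i,q_{i+1})\ge\eps$ for $i<n$. Our two conditions are as follows.

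\smallskip
\begin{enumerate}
\item[(E)] Each $G_\eps$ is uniformly equicontinuous.
\item[(P)] For each $\eps>0$ there is $\delta>0$ such that, for each $\eta>0$, the $(\eps,\delta)$-ping-pong sequences with $g_n\cdots g_1\in G_\eta$ have bounded length.
\end{enumerate}
\smallskip

\noindent The \emph{cross-ratios} of a metric $\rho$ are the numbers $\frac{\rho(x,y)\rho(z,v)}{\rho(x,z)\rho(y,v)}$, for distinct $x,y,z,v$. Here is the full answer to Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
Let a group $G$ act by homeomorphisms on a bounded complete metric space $(M,d)$. The following are equivalent.
\begin{enumerate}
\item The action satisfies \textup{(E)} and \textup{(P)}.
\item For some bounded metric uniformly equivalent to $d$, the elements of $G$ change cross-ratios by a uniformly bounded factor.
\item The action has a realization.
\end{enumerate}
When they hold, there is a realization on an injective space $X$ with two further properties.
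\begin{enumerate}[label=\textup{(\alph*)}]
\item If $M$ is compact, then $X$ is proper.
\item As $g\in G$ tends to the identity uniformly on $M$, it tends to the identity uniformly on bounded subsets of $X$.
\end{enumerate}
\end{theorem}

Condition (P) often comes for free.

\begin{corollary}\label{cor:free}
If $M$ is compact or is a length space, then a realization exists if and only if \textup{(E)} holds. For any $M$, a metrically proper realization exists if and only if every $g\in G$ is uniformly continuous and every $G_\eps$ is finite.
\end{corollary}

We also obtain a version of Bowditch's theorem for actions that need not be proper.

\begin{corollary}\label{cor:cobounded}
A cobounded realization exists if and only if \textup{(E)} and \textup{(P)} hold and
\begin{enumerate}[label=\textup{(\roman*)}]
\item for some $\eps>0$, every distinct triple has an $\eps$-separated translate;
\item $\inf_{p\in M}\diam B(p,r)>0$ for every $r>0$.
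\end{enumerate}
\end{corollary}

One might hope to drop (P) from Theorem~\ref{thm:main}, to preserve cross-ratios exactly, or to make $X$ nonpositively curved. None of these is possible.

\begin{proposition}\label{prop:sharp}
There are actions on bounded complete metric spaces of the following kinds.
\begin{enumerate}
\item An action that satisfies \textup{(E)} and is properly discontinuous on $\theta_3(M)$, but is not topologically conjugate to the boundary action of any isometric action on a geodesic hyperbolic space.
\item An action that has a realization, but does not preserve the cross-ratios of any metric inducing the topology of $M$.
\item An action that has a realization, but none on a $\mathrm{CAT}(0)$ space.
\end{enumerate}
\end{proposition}

The closest earlier results for non-discrete groups assume a form of cocompactness. Carette and Dreesen \cite{CD14} treat locally compact groups acting properly and cocompactly on triples. Datta and Tomar \cite{DT26} treat geometrically finite actions of compactly generated groups with finitely many orbits of bounded parabolic points. Theorem~\ref{thm:compact} needs no assumption of this type. Sun \cite{Sun19} uses Bowditch's method to characterize acylindrically hyperbolic groups dynamically; his characterization concerns the group, whereas ours prescribes the boundary and the action on it. For trivial $G$, the existence of a realization is due to Bonk and Schramm \cite{BS00}.

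When $M$ is not compact, our criterion involves the metric. An action on a topological space is a boundary action exactly when some bounded complete compatible metric satisfies (E) and (P). We leave the following open.

\begin{question}
For a non-compact Polish space $M$, can the existence of such a metric be detected by a condition stated directly in terms of open subsets of $M$?
\end{question}

\section{A word on the proof}

The implication $(1)\Rightarrow(2)$ uses Bowditch's annulus systems. As in \cite[Prop.~8.2]{Bow98} and \cite[\S3]{DZ26}, we translate round annuli whose scales decrease so fast that no two translates cross. Those papers bound the number of annuli separating two pairs of points by counting group elements. In our setting infinitely many annuli may separate the two pairs. Instead, we show that a nested family at one scale produces a ping-pong sequence (Lemma~\ref{lem:finite}). We also record the scale as part of an annulus, which makes perfectness unnecessary.

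For $(2)\Rightarrow(3)$, we let $G$ act on a set of metrics on $M$; compare Biswas's spaces of M\"obius equivalent functions \cite{Bis24}. The obvious distance between two metrics is their bilipschitz distortion, but for it the action need not be continuous and balls need not be totally bounded. We replace it by a quasi-isometric distance that has both properties, and show that they pass to the injective hull. This last step is modelled on Lang's use of cone types for locally finite graphs \cite[Thm.~1.1]{Lan13}.

We use the following standard facts about a geodesic hyperbolic space $X$, proper or not; see \cite{BS00,Vai05}. Write $|zz'|$ for distance and $\gp xy_z$ for the Gromov product. Here $O(1)$ depends only on the hyperbolicity constant. Distinct points of $X\cup\partial X$ are joined by $(1,O(1))$-quasigeodesics, and we call the infinite ones \emph{rays} and \emph{lines}. For distinct $x,y\in\partial X$,
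\begin{equation}\label{eq:base}
\gp xy_{z'}=\gp xy_z+|zz'|-\gp x{z'}_z-\gp y{z'}_z+O(1).
\end{equation}
Every distinct triple in $\partial X$ has a \emph{center} $m$, a point at which its three Gromov products are $O(1)$. For any $o\in X$, the largest of its three Gromov products at $o$ is $|om|+O(1)$. For small $a>0$, the functions $e^{-a\gp\cdot\cdot_z}$ are uniformly comparable to metrics on $\partial X$, the visual metrics. A length space quasi-isometric to $X$ is hyperbolic, and the induced bijection of boundaries is uniformly continuous in both directions.

A space is \emph{roughly geodesic} if any two points are joined by a $(1,C)$-quasigeodesic, for a fixed $C$. We quote two further results.

\begin{theorem}[{\cite[\S3 and Prop.~1.3]{Lan13}, \cite[Prop.~A.2]{PSZ24}}]\label{thm:hull}
Let $(V,D)$ be a roughly geodesic hyperbolic space. The set
\[
E(V)=\Big\{f:V\to\mathbb R\ :\ f(v)=\sup_{w\in V}\big(D(v,w)-f(w)\big)\text{ for all }v\in V\Big\},
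\]
with the supremum metric, is injective and hyperbolic. The map $v\mapsto D(v,\cdot)$ is an $\operatorname{Isom}(V)$-equivariant isometric embedding with coarsely dense image, and the distance from $f$ to $v$ is $f(v)$.
\end{theorem}

\begin{theorem}[{\cite[\S\S7--8]{BS00}}]\label{thm:cone}
For a bounded complete metric space $(M,d)$, there is a geodesic hyperbolic space $Z$ with a basepoint $o$ such that $\partial Z=M$, the function $\gp xy_o+\log d(x,y)$ is bounded on distinct pairs, and the rays from $o$ are coarsely dense in $Z$.
\end{theorem}

The cone in \cite{BS00} is roughly geodesic, and one can take $Z$ to be its injective hull.

\section{Constructing the annulus system}

From now on, $G$ acts by homeomorphisms on a bounded complete metric space $(M,d)$. Fix $s>0$ and an $s$-separated triple $T\subset M$. A ball of radius at most $s/2$ contains at most one point of $T$. Note that $G_\eps^{-1}=G_\eps$, and that the inverse of a $\delta$-collapse from $q$ to $p$ is a $\delta$-collapse from $p$ to $q$.

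We start with three lemmas about collapses. The first holds for every action, and its proof is a small case of K\H onig's matching theorem.

\begin{lemma}\label{lem:dichotomy}
For each $\delta>0$ there is $\eta>0$ such that every $g\in G\setminus G_\eta$ is a $\delta$-collapse.
\end{lemma}

\begin{proof}
Otherwise there are $g_n\notin G_{1/n}$, none of which is a $\delta$-collapse. Fix a non-principal ultrafilter $\omega$. For sequences $x,y$ in $M$, write $x\sim y$ if $\lim_\omega d(x_n,y_n)=0$, and $x\approx y$ if $\lim_\omega d(g_nx_n,g_ny_n)=0$. Form a bipartite graph with the $\sim$-classes on the left and the $\approx$-classes on the right, joining two classes if they share a sequence. There are no three pairwise disjoint edges, since these would place $\omega$-almost all $g_n$ in a single $G_\eps$. No vertex is isolated, and the triples $T$ and $g_n^{-1}T$ show that each side has at least three vertices.

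The graph is not a star, so it has disjoint edges $a_1b_1$ and $a_2b_2$. A third left vertex $a_3$ is adjacent to $b_1$ or $b_2$, say to $b_1$. A third right vertex $b_3$ is adjacent to $a_1$ or $a_2$. It must be $a_2$, since $a_1b_3,a_2b_2,a_3b_1$ would be disjoint. An edge avoiding $a_2$ and $b_1$ would be disjoint from one of $a_1b_1,a_3b_1$ and from one of $a_2b_2,a_2b_3$, giving three disjoint edges. Thus every edge contains $a_2$ or $b_1$.

Choose sequences $q\in a_2$ and $u\in b_1$. As $g_n$ is not a $\delta$-collapse from $q_n$ to $g_nu_n$, there is $x_n$ with $d(x_n,q_n)\ge\delta$ and $d(g_nx_n,g_nu_n)\ge\delta$. The edge defined by $x$ avoids $a_2$ and $b_1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:necessary}
Suppose that the action has a realization $X$, and let $o\in X$. Then \textup{(E)} and \textup{(P)} hold. For $S\subset G$, the set $So$ is bounded if and only if $S\subset G_\eps$ for some $\eps>0$.
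\end{lemma}

\begin{proof}
The conclusions do not change when $d$ is replaced by a uniformly equivalent metric, so assume that $d$ is visual at $o$. Write $|g|$ for the distance from $o$ to $go$. Centers of $\eps$-separated triples form a bounded set, so $G_\eps o$ is bounded. Conversely, $g$ changes Gromov products at $o$ by at most $|g|$. So the elements with $|g|\le R$ are uniformly equicontinuous and keep $T$ uniformly separated. This proves (E) and the last assertion.

Let $g$ be a $\delta$-collapse from $q$ to $p$, with $\delta\le s/2$. Two points of $T$ are mapped into $B(p,\delta)$, so $|g|\to\infty$ as $\delta\to0$, uniformly in $g$. For one of these two points, say $t$, the product $\gp t{g^{-1}o}_o$ is bounded in terms of $T$ and $X$. Since
\[
\gp{gt}{go}_o=|g|-\gp t{g^{-1}o}_o+O(1)
\]
and $gt\in B(p,\delta)$, we get $\gp{go}p_o\to\infty$ uniformly as $\delta\to0$. Likewise $\gp{g^{-1}o}q_o\to\infty$.

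Let $\kappa$ be a hyperbolicity constant for Gromov products in $X$, and fix $\eps$. By the preceding paragraph, there are $R$ and $\delta$ such that all $(\eps,\delta)$-ping-pong sequences satisfy
\[
\gp{g_io}{g_{i+1}^{-1}o}_o\le R,\qquad |g_i|\ge 2R+2\kappa+1.
\]
Put $x_i=(g_i\cdots g_1)^{-1}o$. Then $|x_{i-1}x_i|=|g_i|$ and $\gp{x_{i-1}}{x_{i+1}}_{x_i}\le R$. If $\gp{x_0}{x_i}_{x_{i-1}}\le R+\kappa$, then $\gp{x_0}{x_{i-1}}_{x_i}>R+\kappa$, and hyperbolicity gives $\gp{x_0}{x_{i+1}}_{x_i}\le R+\kappa$. By induction this bound holds for all $i$, so $|x_0x_{i+1}|\ge|x_0x_i|+1$. Hence $|g_n\cdots g_1|\ge n$, which gives (P).
\end{proof}

\begin{lemma}\label{lem:automatic}
Condition \textup{(E)} implies \textup{(P)} if $M$ is compact, if $M$ is a length space, or if every $G_\eps$ is finite.
\end{lemma}

\begin{proof}
Given $\eps$, let $\delta=\min\{\eps,s\}/4$. Take an $(\eps,\delta)$-ping-pong sequence, put $w_i=g_i\cdots g_1$ and $w_0=1$, and suppose $w_n\in G_\eta$. For $i<j$, the element $w_jw_i^{-1}$ is a $\delta$-collapse from $q_{i+1}$ to $p_j$. By (E), there is $\tau\in(0,\delta]$ such that $w^{-1}T$ is $2\tau$-separated for all $w\in G_\eta$.

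Suppose that $w_i$ is a $\tau$-collapse from $q$ to $p$, where $0<i<n$. Some point of $T$ avoids $B(q,\tau)\cup B(q_1,\delta)$, so $d(p,p_i)<2\delta$. Thus $B(p,\tau)$ misses $B(q_{i+1},\delta)$, and
\[
w_n^{-1}\big(M\setminus B(p_n,\delta)\big)\subset w_i^{-1}B(q_{i+1},\delta)\subset B(q,\tau).
\]
This puts two points of $w_n^{-1}T$ in $B(q,\tau)$, which is impossible. By Lemma~\ref{lem:dichotomy}, therefore, $w_1,\dots,w_{n-1}\in G_{\eta'}$ for some $\eta'$ depending only on $\eps$ and $\eta$. The $w_i$ are distinct, because the identity is not a $\delta$-collapse. This bounds $n$ when $G_{\eta'}$ is finite.

For the other cases, choose $c>0$ such that $d(x,y)<c$ implies $d(wx,wy)<\delta$ for all $w\in G_{\eta'}$. Put $U_i=w_i^{-1}B(q_{i+1},\delta)$. For $0<i<n$, the open $c$-neighborhood of $U_i$ satisfies
\[
N_c(U_i)\subset w_i^{-1}B(q_{i+1},2\delta)\subsetneq w_i^{-1}\big(M\setminus B(p_i,\delta)\big)\subset U_{i-1}.
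\]
The middle inclusion is strict because the two balls cannot cover $T$. Choosing a point in each $U_{i-1}\setminus N_c(U_i)$ gives $n-1$ points pairwise at least $c$ apart, which bounds $n$ when $M$ is compact. When $M$ is a length space, the nonempty sets $U_{n-1}$ and $M\setminus U_0$ are at least $(n-1)c$ apart, so $(n-1)c\le\diam M$.
\end{proof}

For the remainder of this section, \textbf{assume (E) and (P)}. We choose radii inductively, beginning with $r_1=s/2$. Given $r_k$, choose $\delta_k\le r_k/16$ as in (P) for $\eps=r_k/4$. Let $\eta_k$ be given by Lemma~\ref{lem:dichotomy} for $\delta_k$. By (E), we can choose $r_{k+1}\in(0,r_k/16]$ such that
\begin{equation}\label{eq:radii}
d(x,y)<2r_{k+1}\ \Longrightarrow\ d(gx,gy)<r_k/8\qquad\text{for all }g\in G_{\eta_k}.
\end{equation}
For $p\in M$, put $A_k(p)=\big(M\setminus B(p,r_k),\,B(p,r_{k+1})\big)$. Its two sides are nonempty and more than $r_k/2$ apart.

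An \emph{annulus of level $k$} is a pair $A=(A^-,A^+)$, labelled by $k$, that is a $G$-translate of some $A_k(p)$ or the reverse of such a translate. Annuli with different labels are distinct, even if their sides agree. Two annuli \emph{cross} if each side of one meets both sides of the other. A \emph{chain} is a sequence $A_1,\dots,A_n$ of distinct annuli with $A_i^+\cup A_{i+1}^-=M$. In a chain,
\begin{equation}\label{eq:nested}
M\setminus A_1^-\supset A_1^+\supset M\setminus A_2^-\supset A_2^+\supset\cdots.
\end{equation}
Hence subsequences of chains are chains, and the sets $M\setminus(A_i^-\cup A_i^+)$ are pairwise disjoint. For nonempty $I,J\subset M$, let $(I|J)$ be the supremum of the lengths of chains with $I\subset A_i^-$ and $J\subset A_i^+$ for all $i$. This quantity is symmetric and $G$-invariant.

\begin{lemma}\label{lem:cross}
Every annulus of level $k$ has a side of diameter at most $r_k/8$. No two annuli cross.
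\end{lemma}

\begin{proof}
Consider $gA_k(p)$. If $g\in G_{\eta_k}$, apply \eqref{eq:radii} to $B(p,r_{k+1})$. Otherwise $g$ is a $\delta_k$-collapse from some $q$. One side of $A_k(p)$ misses $B(q,\delta_k)$, so its image has diameter at most $2\delta_k\le r_k/8$.

Now take annuli of levels $k\le l$, and translate both so that the first is $A_k(p)$ or its reverse. The second has a side of diameter at most $r_k/8$, and this side cannot meet both sides of the first.
\end{proof}

The next lemma is the only step that uses (P).

\begin{lemma}\label{lem:finite}
For each $\eps>0$ there is $N$ such that $(I|J)\le N$ whenever $I$ and $J$ have diameter at least $\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cross}, a chain between $I$ and $J$ uses only the finitely many levels with $r_k\ge8\eps$. After passing to a subsequence and possibly exchanging $I$ and $J$, it suffices to fix $k$ and bound the length $n$ of a chain of the form $A_i=g_iA_k(c_i)$.

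Put $\tau=\min\{\eps,r_k\}/4$. A $\tau$-collapse maps one side of $A_k(c_i)$ to a set of diameter at most $2\tau<\eps$, so no $g_i$ is a $\tau$-collapse. By Lemma~\ref{lem:dichotomy}, all $g_i$ lie in some $G_\eta$, where $\eta$ depends only on $\eps$ and $k$. The symmetric set $G_\eta G_\eta$ is uniformly equicontinuous, so it keeps $T$ uniformly separated. Hence there is $\eta'=\eta'(\eps,k)$ with
\begin{equation}\label{eq:bounded}
g_i^{-1}g_j\in G_{\eta'}\qquad\text{for all }i,j.
\end{equation}

Fix $x\in I$ and $y\in J$, and put $x_i=g_i^{-1}x$ and $y_i=g_i^{-1}y$. Then $y_i\in B(c_i,r_{k+1})$ and $d(x_i,y_i)>r_k/2$. Let $j=i+3$ and $h=g_i^{-1}g_j$. We claim that $h$ is a $\delta_k$-collapse from a point within $\delta_k$ of $x_j$ to a point within $\delta_k$ of $y_i$.

The annuli $A_{i+1}$ and $A_{i+2}$ are distinct and have the same level. So the inclusions in \eqref{eq:nested} between $A_i^+$ and $M\setminus A_j^-$ are not all equalities, that is,
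\[
hB(c_j,r_k)\subsetneq B(c_i,r_{k+1}).
\]
In particular, $h^{-1}B(c_i,r_{k+1})$ contains $c_j$. If $h$ were in $G_{\eta_k}$, then \eqref{eq:radii} would place this set inside $B(c_j,r_k)$, contrary to strictness. Thus $h$ is a $\delta_k$-collapse, say from $q$ to $p$. If $y_j\in B(q,\delta_k)$, then $B(q,\delta_k)\subset B(c_j,r_k)$, and $M=hM$ is covered by $B(c_i,r_{k+1})$ and $B(p,\delta_k)$. But these two balls cannot cover $T$. So $y_j\notin B(q,\delta_k)$, and $y_i=hy_j\in B(p,\delta_k)$. It follows that $hx_j=x_i\notin B(p,\delta_k)$, whence $x_j\in B(q,\delta_k)$. The claim is proved.

Let $L=\lfloor(n-1)/3\rfloor$ and $h_m=g_{3m-2}^{-1}g_{3m+1}$ for $1\le m\le L$. By the claim, $h_{m+1}$ collapses to a point within $\delta_k$ of $y_{3m+1}$, and $h_m$ collapses from a point within $\delta_k$ of $x_{3m+1}$. Therefore $h_L,\dots,h_1$ is an $(r_k/4,\delta_k)$-ping-pong sequence. Its product is $h_1\cdots h_L=g_1^{-1}g_{3L+1}$, so \eqref{eq:bounded} and (P) bound $L$.
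\end{proof}

We next need a form of Bowditch's tree approximation \cite[Thm.~2.1]{Bow98}. Given a finite set $F\subset M$, consider subsets $S\subset F$ such that $S$ and $F\setminus S$ each have at least two points. Give $S$ the weight $m(S)=(F\setminus S\,|\,S)$, which is finite by Lemma~\ref{lem:finite}. Lemma~\ref{lem:cross} implies:

\smallskip
\begin{enumerate}
\item[$(*)$] If two sets of positive weight meet, and their complements in $F$ meet, then one contains the other.
\end{enumerate}

\begin{lemma}\label{lem:additive}
If $I,J\subset F$ each have two points, then $(I|J)$ differs from $\sum_{J\subset S\subset F\setminus I}m(S)$ by at most $2|F|$.
\end{lemma}

\begin{proof}
In a chain between $I$ and $J$, all but at most $|F|$ annuli satisfy $F\subset A^-\cup A^+$. Grouping these according to $S=F\cap A^+$ gives the upper bound on $(I|J)$.

By $(*)$, the sets of positive weight in the sum are totally ordered by inclusion, so there are at most $|F|$ of them. Discard those of weight at most two, and choose a chain of length $m(S)$ between $F\setminus S$ and $S$ for each remaining $S$. Let $A_1,\dots,A_l$ and $B_1,\dots,B_n$ be the chains of sets $S\supsetneq S'$. Then
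\[
I\subset A_l^-\cap B_1^-,\qquad J\subset A_l^+\cap B_1^+,\qquad S\setminus S'\subset A_l^+\cap B_1^-.
\]
Since $A_l$ and $B_1$ do not cross, $A_l^-\cap B_1^+=\emptyset$. Hence
\[
A_{l-1}^+\supset M\setminus A_l^-\supset B_1^+\supset M\setminus B_2^-.
\]
So after deleting their first and last terms, the chosen chains concatenate to a chain between $I$ and $J$.
\end{proof}

\begin{theorem}\label{thm:metric}
Under \textup{(E)} and \textup{(P)}, statement \textup{(2)} of Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
For a three-point set $t\subset M$ and distinct $x,y\in M$, define
\[
\ell_t(x,y)=\max\big\{(I|\{x,y\}): I\subset t,\ |I|=2\big\}.
\]
Let $F\supset t$ have at most ten points, and let $\mathcal S_t$ be the family of sets $S\subset F$ of positive weight with $|S\cap t|\le1$. Any two of their complements meet. So by $(*)$, the members of $\mathcal S_t$ through a given point are totally ordered, and hence all avoid one pair $I\subset t$. With $\chi_S$ the indicator function of $S$, Lemma~\ref{lem:additive} now gives
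\begin{equation}\label{eq:splits}
\ell_t(x,y)=\sum_{S\in\mathcal S_t}m(S)\chi_S(x)\chi_S(y)+O(1)\qquad\text{for distinct }x,y\in F,
\end{equation}
with an absolute error bound. We establish three properties of $\ell=\ell_T$.

First, $\ell(x,z)\ge\min\{\ell(x,y),\ell(y,z)\}-O(1)$ for distinct $x,y,z$. Indeed, among the totally ordered members of $\mathcal S_T$ containing $y$, either all those containing $x$ contain $z$, or all those containing $z$ contain $x$.

Second, for distinct $x,y,z,v\in F$, formula \eqref{eq:splits} gives
\begin{multline*}
\ell_t(x,y)+\ell_t(z,v)-\ell_t(x,z)-\ell_t(y,v)\\
=\sum_{S\in\mathcal S_t}m(S)\big(\chi_S(x)-\chi_S(v)\big)\big(\chi_S(y)-\chi_S(z)\big)+O(1).
\end{multline*}
Replacing $S$ by $F\setminus S$ does not change the summand, and exactly one of these two sets contains at most one point of $t$. So the sum is independent of $t\subset F$. Take $F=T\cup g^{-1}T\cup\{x,y,z,v\}$ and use $\ell(gx,gy)=\ell_{g^{-1}T}(x,y)$. It follows that each $g\in G$ changes $\ell(x,y)+\ell(z,v)-\ell(x,z)-\ell(y,v)$ by $O(1)$.

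Third, $\ell(x_n,y_n)\to\infty$ if and only if $d(x_n,y_n)\to0$. If $d(x,y)<r_{k+1}$, the chain $A_1(x),\dots,A_k(x)$ shows that $\ell(x,y)\ge k$. The converse is Lemma~\ref{lem:finite}.

Put $\psi=e^{-b\ell}$, with $\psi(x,x)=0$. For small $b>0$, the first property gives $\psi(x,z)\le2\max\{\psi(x,y),\psi(y,z)\}$. By Frink's lemma \cite{Fri37}, there is then a metric $\rho$ with $\psi/4\le\rho\le\psi\le1$. It is uniformly equivalent to $d$ by the third property, and $G$ changes its cross-ratios by a bounded factor by the second.
\end{proof}

\section{Constructing the hyperbolic space}

\textbf{Assume statement (2) of Theorem~\ref{thm:main}}, and replace $d$ by the metric it provides, which is again complete. We write $\asymp$ for equality up to a bounded factor. Unless indicated otherwise, implied constants depend only on the action and on $d$.

Take $Z$ and $o$ from Theorem~\ref{thm:cone}. For every $z\in Z$ there are $x,y\in M$ with $\gp xy_z=O(1)$. Indeed, choose $x$ so that $z$ is near a ray from $o$ to $x$, choose $y$ with $d(x,y)\ge\diam(M)/3$, and apply \eqref{eq:base}. So for a fixed small $a>0$, we can pick for each $z$ a metric $\rho_z\asymp e^{-a\gp\cdot\cdot_z}$ on $M$ of diameter exactly $1$. Put $(g\rho)(x,y)=\rho(g^{-1}x,g^{-1}y)$ and
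\[
V=\{g\rho_z:g\in G,\ z\in Z\},\qquad \Delta(\rho,\rho')=\sup_{x\ne y}\Big|\log\frac{\rho(x,y)}{\rho'(x,y)}\Big|.
\]
By \eqref{eq:base} and our assumption, the cross-ratios of all members of $V$ are uniformly comparable to those of $d^a$.

\begin{lemma}\label{lem:three}
For each $L\ge1$ there is $L'$ with the following property. Let $\rho,\rho'\in V$, and let $x,y,u$ be distinct points with $\rho(x,y)\ge1/2$. If $\rho$ and $\rho'$ agree up to a factor $L$ on $\{x,y,u\}$, then $\Delta(\rho,\rho')\le L'$.
\end{lemma}

\begin{proof}
Put $\lambda=\rho/\rho'$, and allow constants to depend on $L$. For $b\notin\{x,y,u\}$, comparing cross-ratios gives $\lambda(b,x)\lambda(u,y)\asymp\lambda(b,y)\lambda(u,x)$, so $\lambda(b,x)\asymp\lambda(b,y)$. In each of the two metrics, the larger of the distances from $b$ to $x$ and to $y$ is comparable to $1$. Hence $\lambda(b,x)\asymp\lambda(b,y)\asymp1$, and this also holds for $b=u$. Finally, for distinct $b,b'\notin\{x,y\}$, we have $\lambda(b,b')\lambda(x,y)\asymp\lambda(b,x)\lambda(b',y)\asymp1$.
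\end{proof}

\begin{lemma}\label{lem:qi}
The metric $\Delta$ is finite on $V$, and $z\mapsto\rho_z$ is a quasi-isometry $Z\to(V,\Delta)$.
\end{lemma}

\begin{proof}
Clearly $\Delta(\rho_z,\rho_{z'})\le a|zz'|+O(1)$. Some pair in $M$ has bounded Gromov product at $z$, so one of its points $x$ satisfies $\gp x{z'}_z=O(1)$. Similarly, some $y$ satisfies $\gp yz_{z'}=O(1)$. For $u\notin\{x,y\}$, formula \eqref{eq:base} gives
\begin{equation}\label{eq:position}
\big(\gp ux_{z'}-\gp uy_{z'}\big)-\big(\gp ux_z-\gp uy_z\big)=|zz'|+O(1).
\end{equation}
Thus $2\Delta(\rho_z,\rho_{z'})\ge a|zz'|-O(1)$.

Given $\rho\in V$, choose distinct $x,y,u$ with $\rho(x,y)\ge1/2$. Formula \eqref{eq:position} applies to any points $z,z'$ lying in this order on a line from $x$ to $y$. So along that line, $\gp ux_z-\gp uy_z$ takes every real value up to $O(1)$. Choose $z$ on the line with
\[
\rho_z(u,x)/\rho_z(u,y)\asymp\rho(u,x)/\rho(u,y).
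\]
We have $\rho_z(x,y)\asymp1\asymp\rho(x,y)$, so in both metrics the larger of the distances from $u$ to $x$ and to $y$ is comparable to $1$. Therefore $\rho_z\asymp\rho$ on $\{x,y,u\}$, and Lemma~\ref{lem:three} bounds $\Delta(\rho,\rho_z)$.
\end{proof}

We now change the geometry of $V$ at small scales. For $\rho\in V$, let $\sep(\rho)\in(0,1]$ be the supremum of the $\eps$ for which $(M,\rho)$ contains an $\eps$-separated triple. Define
\[
\Phi_\rho(x,y)=\log\Big(1+\frac{\rho(x,y)}{\sep(\rho)}\Big),\qquad \sigma(\rho,\rho')=\|\Phi_\rho-\Phi_{\rho'}\|_\infty.
\]
Since $\rho$ has diameter $1$, it is determined by $\Phi_\rho$. So $\sigma$ is a $G$-invariant metric on $V$. Also $\sigma\le2\Delta$, because $t\mapsto\log(1+e^t)$ is $1$-Lipschitz.

\begin{lemma}\label{lem:small}
There is $K$ such that $\sigma(\rho,\rho')\le1/10$ implies $\Delta(\rho,\rho')\le K$.
\end{lemma}

\begin{proof}
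If $t\ge1/4$ and $|\log(1+t)-\log(1+t')|\le1/10$, then $t/2\le t'\le2t$. Applied to the suprema of $\Phi_\rho$ and $\Phi_{\rho'}$, this shows that $\sep(\rho)$ and $\sep(\rho')$ agree up to a factor $2$. Choose $x,y$ with $\rho(x,y)\ge1/2$. A $\frac12\sep(\rho)$-separated triple contains a point $u$ at $\rho$-distance at least $\frac14\sep(\rho)$ from both $x$ and $y$. The same inequality shows that $\rho$ and $\rho'$ agree up to a factor $4$ on $\{x,y,u\}$. Apply Lemma~\ref{lem:three}.
\end{proof}

Enlarge $K$ so that every member of $V$ is within $\Delta$-distance $K$ of some $\rho_z$, and so that $|zz'|\le1$ implies $\Delta(\rho_z,\rho_{z'})\le K$. Join distinct $\rho,\rho'\in V$ by an edge of length $\sigma(\rho,\rho')$ whenever $\Delta(\rho,\rho')\le K$. This graph is connected, and its edges have length at most $2K$. Let $D$ be the resulting $G$-invariant path metric on $V$. Then $D\ge\sigma$, and by Lemma~\ref{lem:small},
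\begin{equation}\label{eq:local}
D(\rho,\rho')=\sigma(\rho,\rho')\qquad\text{whenever }\sigma(\rho,\rho')\le1/10.
\end{equation}

\begin{proposition}\label{prop:V}
The space $(V,D)$ is roughly geodesic and hyperbolic, and $z\mapsto\rho_z$ is a quasi-isometry whose boundary map $M\to\partial V$ is $G$-equivariant. For every bounded $B\subset V$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $M$ is compact, then $B$ is totally bounded;
\item $\sup_{\rho\in B}D(\rho,g\rho)\to0$ as $g$ tends to the identity uniformly on $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n(\rho,\rho')$ be the least number of edges in a path from $\rho$ to $\rho'$. By Lemma~\ref{lem:qi} and the choice of $K$, the map $z\mapsto\rho_z$ is a quasi-isometry to $(V,n)$. Clearly $D\le2Kn$. By Lemma~\ref{lem:small}, a subpath of length at most $1/10$ can be replaced by at most one edge. So a minimal initial subpath of length greater than $1/10$ can be replaced by at most two edges. Repeating this along a path gives $n\le20D+1$. Thus the metric graph is a length space quasi-isometric to $Z$, and is hyperbolic. Its vertex set $V$ is coarsely dense in it, hence roughly geodesic.

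Let $x,y,u\in M$ be distinct. By \eqref{eq:base}, the difference between $\gp uy_z-\gp ux_z$ and $\gp xz_o-\gp yz_o$ is a bounded function of $z$. So is $\min\{\gp xz_o,\gp yz_o\}$. Together with Lemma~\ref{lem:qi}, this shows that a sequence $\rho_i\in V$ converges to the boundary point $x$ if and only if $\rho_i(u,x)/\rho_i(u,y)\to\infty$. Applying this criterion to $gx,gy,gu$ shows that $\rho_i\to x$ implies $g\rho_i\to gx$. This is equivariance.

The members of $B$ are uniformly comparable to $d^a$. So the functions $\Phi_\rho$, for $\rho\in B$, are uniformly bounded and uniformly equicontinuous on $M\times M$. In view of \eqref{eq:local}, statement (a) follows from the Arzel\`a--Ascoli theorem, and (b) follows from $\Phi_{g\rho}(x,y)=\Phi_\rho(g^{-1}x,g^{-1}y)$.
\end{proof}

Set $X=E(V)$, with $V$ carrying the metric $D$. We write $o$ also for $\rho_o\in V$, and $V_R$ for the closed ball of radius $R$ about $o$ in $V$. The following lemma lets us control a ball of $X$ using only a ball of $V$.

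\begin{lemma}\label{lem:localize}
For each $r>0$ there is $R$ with the following property. Let $v,v'\in V$, $c\in\mathbb R$ and $\theta\in[0,1]$ satisfy
\[
|D(v,b)-D(v',b)-c|\le\theta\qquad\text{for all }b\in V_R.
\]
Then $|f(v)-f(v')-c|\le\theta$ for every $f\in X$ with $f(o)\le r$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a hyperbolicity constant for Gromov products in $V$, and put $r'=r+2K+2\kappa+4$. Call an edge path \emph{short} if its length exceeds the distance between its endpoints by at most $1$. By hyperbolicity, there is $R\ge r'$ such that a short path meets $V_R$ whenever its endpoints have Gromov product at most $r'$ at $o$.

Given $\tau\in(0,1)$, choose $w\in V$ with $f(v)+f(w)\le D(v,w)+\tau$. Since $f\ge D(o,\cdot)-r$, we have $\gp vw_o\le r+1$. We claim that $\gp{v'}w_o\le r'$. If not, then $D(o,v')>r'$, so a short path from $o$ to $v'$ contains a vertex $b$ with $r'-2K<D(o,b)\le r'$. Then $\gp b{v'}_o>r'-2K-1$. The hypothesis at $o$ and $b$ gives $\gp bv_o>r'-2K-2$. Consequently
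\[
\gp vw_o\ge\min\{\gp vb_o,\gp b{v'}_o,\gp{v'}w_o\}-2\kappa>r+2,
\]
a contradiction.

By the claim, an edge path from $v'$ to $w$ of length at most $D(v',w)+\tau$ contains some $b\in V_R$. Hence
\begin{align*}
f(v')\ge D(v',w)-f(w)&\ge D(v',b)+D(b,w)-f(w)-\tau\\
&\ge D(v,w)-f(w)-c-\theta-\tau\ \ge\ f(v)-c-\theta-2\tau.
\end{align*}
Let $\tau\to0$. The other inequality follows on exchanging $v$ with $v'$ and $c$ with $-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:necessary} gives $(3)\Rightarrow(1)$, and Theorem~\ref{thm:metric} gives $(1)\Rightarrow(2)$. Under (2), Proposition~\ref{prop:V} and Theorem~\ref{thm:hull} show that the injective space $X=E(V)$ is a realization. To prove (a) and (b), fix $r>0$ and $\theta\in(0,1]$. Let $X_r$ be the closed ball of radius $r$ about $o$ in $X$, and take $R$ from Lemma~\ref{lem:localize}.

If $M$ is compact, then $V_R$ is totally bounded. The functions $D(v,\cdot)-D(v,o)$ on $V_R$, for $v\in V$, are $1$-Lipschitz and vanish at $o$. So they have a finite $\theta$-net in the supremum norm, given by some $v_1,\dots,v_m$. For $f,f'\in X_r$, Lemma~\ref{lem:localize} yields
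\[
\|f-f'\|_\infty\le\max_i|f(v_i)-f'(v_i)|+2\theta.
\]
The vectors $(f(v_i))_i$, for $f\in X_r$, form a bounded subset of $\mathbb R^m$. As $\theta$ is arbitrary, $X_r$ is totally bounded. It is also complete, so (a) holds.

If $g$ is uniformly close enough to the identity on $M$, then it moves each point of $V_R$ by at most $\theta$. Thus $|D(v,b)-D(g^{-1}v,b)|\le D(b,gb)\le\theta$ for all $v\in V$ and $b\in V_R$. Lemma~\ref{lem:localize} with $c=0$ gives $\|f-gf\|_\infty\le\theta$ for all $f\in X_r$. This is (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Combine Theorem~\ref{thm:main} with Lemmas~\ref{lem:necessary} and~\ref{lem:automatic}. For the second statement, note that a finite set of uniformly continuous maps is uniformly equicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Fix a compatible metric on $M$. We check that the convergence property is equivalent to (E). A sequence in $G_\eps$ cannot converge to a constant locally uniformly off a point $q$, since every $\eps$-separated triple has two points outside $B(q,\eps/2)$. So the convergence property makes each $G_\eps$ relatively compact in the space of continuous maps $M\to M$, and (E) follows.

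Conversely, assume (E) and take a sequence $g_n$. If infinitely many terms lie in one $G_\eps$, apply the Arzel\`a--Ascoli theorem to them and their inverses to get a subsequence converging to a homeomorphism. Otherwise Lemma~\ref{lem:dichotomy} shows that $g_n$ is a $\delta_n$-collapse from $q_n$ to $p_n$ with $\delta_n\to0$. Along a subsequence with $q_n\to q$ and $p_n\to p$, we have $g_n\to p$ locally uniformly off $q$. The first assertion now follows from Lemma~\ref{lem:automatic} and Theorem~\ref{thm:main}.

For the second, the $\eps$-separated triples form a compact subset of $\theta_3(M)$. So $G_\eps$ is relatively compact in $G$, and hence equicontinuous. The action on $X$ is continuous by Theorem~\ref{thm:main}(b), and proper by Lemma~\ref{lem:necessary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cobounded}]
In any realization, (i) says that all centers of triples lie within bounded distance of the orbit $Go$. So (i) holds if the realization is cobounded. In that case, given $p\in M$ and $R>0$, take $z$ at distance $R+O(1)$ from $o$ on a ray to $p$. Some translate of $T$ has a center within $O(1)$ of $z$, and two of its points $y,y'$ satisfy $\gp yo_z,\gp{y'}o_z=O(1)$. Then $\gp yp_o,\gp{y'}p_o\ge R-O(1)$, while $\gp y{y'}_o\le R+O(1)$. This gives (ii). Conditions (E) and (P) hold by Theorem~\ref{thm:main}.

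Conversely, assume all four conditions and take the space $X$ constructed above. Rays from $o$ are coarsely dense in $X$, because $X$ is quasi-isometric to $Z$. Given $z\in X$, translate it so that $|oz|\le\operatorname{dist}(z,Go)+1$. It lies within $O(1)$ of a ray from $o$ to some $p$. Fix a large $R$. By (ii), there is $q$ with $R\le\gp pq_o\le R'$, where $R'$ depends only on $R$. Choose $t\in T$ with $\gp tp_o=O(1)$. A center of $\{t,p,q\}$ lies within $O(1)$ of the same ray, at distance $\gp pq_o+O(1)$ from $o$. If $|oz|\ge R'$, then (i) gives $\operatorname{dist}(z,Go)\le|oz|-R+O(1)$, which is impossible for $R$ large. So $|oz|<R'$, and the action is cobounded.
\end{proof}

\section{Constructing the counterexamples}

The first two examples are built from familiar objects: the action of a non-archimedean ordered group on itself, and the translation quasimorphism of $\widetilde{\mathrm{PSL}}_2(\mathbb R)$. They use a common construction. Let $\Lambda$ be a set, and let $\varphi:\Lambda\to\mathbb R$ be unbounded above and below. Attach a ray to $\mathbb R$ at $\varphi(x)$ for each $x\in\Lambda$. The boundary of the resulting real tree is $M_\varphi=\Lambda\cup\{\pm\infty\}$. With $\varphi(\pm\infty)=\pm\infty$, its visual metric is given on distinct points by
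\[
d(x,y)=\begin{cases}2^{-\min\{|\varphi(x)|,|\varphi(y)|\}}&\text{if $\varphi(x),\varphi(y)$ are both positive or both negative,}\\ 1&\text{otherwise.}\end{cases}
\]
This metric is bounded and complete, and the points of $\Lambda$ are isolated.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(1) Let $\Lambda=\mathbb Z[t]$. Let $\varphi(x)$ be the degree of $x$ times the sign of its leading coefficient, with $\varphi(0)=0$. The additive group $G=\Lambda$ acts on $M_\varphi$ by translations, fixing $\pm\infty$. If $\varphi(g)=k>0$, then $g$ maps the complement of $\{\varphi\le-k\}$ into $\{\varphi\ge k\}$. The sets $\{\varphi\le-k\}$ and $\{\varphi\ge k\}$ have diameter at most $2^{-k}$, so $\pm g\notin G_\eps$ for $\eps>2^{-k}$. Hence the elements of each $G_\eps$ have bounded degree. An element of degree at most $k$ preserves $\varphi$ on $\{|\varphi|>k\}$, and so preserves all distances less than $2^{-k}$. Thus (E) holds.

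Suppose that $u_n$ and $g_nu_n$ both converge in $\theta_3(M_\varphi)$. Then the $g_n$ lie in one $G_\eps$, and some coordinate of $u_n$ is eventually a constant $x\in\Lambda$. The convergent sequence $g_n+x$ has bounded degree, so it is eventually constant. Hence the action on triples is properly discontinuous.

Now suppose that $M_\varphi$ is equivariantly homeomorphic to $\partial X$ for an isometric action on a geodesic hyperbolic space $X$. Since $t^n\to+\infty$, the translates $\{-\infty,t^n,+\infty\}$ of $\{-\infty,0,+\infty\}$ have unbounded centers. So $G$ has unbounded orbits and fixes two boundary points. By Gromov's classification of actions \cite[\S3]{CCMT15}, it contains a loxodromic $g$, whose fixed points must be $\pm\infty$. The iterates $ng$ of $0$ then converge to one of them. But $\varphi(ng)$ is constant for $n\ge1$, a contradiction.

(2) Let $\Lambda=\mathbb R$ and $\varphi(x)=x$. The perfect group $G=\widetilde{\mathrm{PSL}}_2(\mathbb R)$ acts transitively on $\Lambda$ by increasing bijections commuting with integer translations. This extends to an action on $M_\varphi$ by homeomorphisms fixing $\pm\infty$. Each element changes $|x-y|$ by at most $1$, and
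\[
-\log_2d(x,y)=\tfrac12\big(|x|+|y|-|x-y|\big)\qquad\text{for distinct }x,y\in\Lambda.
\]
So $G$ changes cross-ratios by a factor of at most $4$ on $\Lambda$, and by continuity on $M_\varphi$. By Theorem~\ref{thm:main}, there is a realization.

Suppose that $G$ preserves the cross-ratios of a compatible metric $\rho$. For $x\in\Lambda$, put $\beta(x)=\rho(x,+\infty)/\rho(x,-\infty)$. Then $\beta(gx)/\beta(x)$ is independent of $x$, and defines a homomorphism $G\to\mathbb R_{>0}$. This homomorphism is trivial since $G$ is perfect, so $\beta$ is constant. But $\beta(x)\to0$ as $x\to+\infty$.

(3) Eskenazis, Mendel and Naor \cite{EMN19} proved that some metric space does not coarsely embed in any $\mathrm{CAT}(0)$ space. Let $G$ be the additive group of a Banach space containing it isometrically. Let $G$ act on $M=G\cup\{\infty\}$ by translations. Give $M$ the sphericalized metric \cite{BHX08}, which is bounded, complete and satisfies
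\[
d(x,y)\asymp\frac{\|x-y\|}{(1+\|x\|)(1+\|y\|)},\qquad d(x,\infty)\asymp\frac1{1+\|x\|}.
\]
Translations change cross-ratios by a bounded factor, so there is a realization. An $\eps$-separated triple has two points whose norms are bounded in terms of $\eps$. So each $g\in G_\eps$ maps some point of bounded norm to another, and $G_\eps$ is norm-bounded. Conversely, every norm-bounded set lies in some $G_\eps$. By Lemma~\ref{lem:necessary}, the orbit map $G\to X$ of any realization is therefore a coarse embedding, and $X$ cannot be $\mathrm{CAT}(0)$.
\end{proof}

\subsection*{AI Declaration}
The arguments and text of this article were produced by an artificial intelligence system.

\end{document}
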